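\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[left=2.8cm,right=2.8cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\tm}{\widetilde m}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Multi-peak solutions of the magnetic Hartree equation]{Multi-peak
solutions of the magnetic Hartree equation: a short proof without penalization}
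\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Cingolani, Secchi and Squassina provides semiclassical solutions of
the magnetic Hartree equation with peaks at prescribed local minima of the electric
potential. We give a short proof which needs no penalization, no
concentration-compactness and no prior knowledge of the ground states. Its main
tool is an explicit cut-off that disconnects the potential wells at an exponentially
small cost in energy. Together with a Borsuk-type lemma, the cut-off also handles
potentials with zeros, for which the original argument is incomplete.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{Introduction}
A quantum particle attracted by its own probability density is described by a
Schr\"odinger equation with a convolution term. This model appears in Choquard's
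theory of plasmas \cite{lieb} and in Penrose's work on self-gravitating matter
\cite{penrose}. With an electric potential $V$ and a magnetic potential $A$,
standing waves solve
\[
\Big(\frac{\e}{\iu}\nabla-A(x)\Big)^2u+V(x)u=\e^{-2}(W*|u|^2)u\quad\text{in }\R^3,
\]
where $\e$ is the Planck constant and $W$ is a kernel such as $|x|^{-1}$.
Writing $A_\e(x)=A(\e x)$ and $V_\e(x)=V(\e x)$, we dilate this to
\begin{equation}\label{eq:main}
D_\e^2u+V_\e u=(W*|u|^2)u\quad\text{in }\R^3,\qquad D_\e=\frac1\iu\nabla-A_\e .
\end{equation}

For $A=0$, $W=|x|^{-1}$ and $\inf V>0$, Wei and Winter \cite{ww} constructed
multi-peak solutions as $\e\to0$ from the nondegeneracy of the ground state.
Cingolani, Secchi and Squassina \cite{css} treated general $A$ and $W$ by the
penalization scheme of \cite{bw,bj,cjs}. That scheme requires the existence,
compactness and uniform decay of the ground states, a Pohozaev identity,
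concentration-compactness, several minimax levels, and the removal of the penalty.
Later work with $A=0$ and $V>0$ allows more general nonlinearities. Yang, Zhang and
Zhang \cite{yzz} obtain several peaks by the same scheme. Moroz and Van Schaftingen
\cite{mvs} obtain one peak by a nonlocal penalization. Cingolani and Tanaka
\cite{ct} obtain one peak without penalization, using a second deformation flow
modelled on the tail minimizing operator of Byeon and Tanaka \cite{bt}.

The purpose of this note is to prove the theorem of \cite{css} directly. In place
of a penalty or a tail operator we multiply by one fixed function $1-\psi$, which
vanishes on a layer around each well and tends to $1$ exponentially away from it.
Convexity shows that this raises the energy by an exponentially small amount at most
(Lemma~\ref{lem:cut}). Once the wells are disconnected, the energy is a quadratic
polynomial in the squared amplitudes of the pieces, and the main estimate
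(Proposition~\ref{prop:almost}) follows by expanding it.

The other ideas are classical. Weighted estimates of the kind used here are due to
Agmon \cite{agmon}. One Nehari constraint for each well is customary in multi-peak
problems, see \cite{gui,df}, and the deformation is localized by a gradient bound on
an annulus, as in \cite{bj}. The inductive construction in
Proposition~\ref{prop:exist} adapts the method of perturbation from symmetry of
Bahri and Berestycki \cite{bb}, Struwe \cite{struwe} and Rabinowitz \cite{rab}.

\subsection{Statement of the main result}
The hypotheses are those of \cite{css}.
\begin{description}
\item[(A1)] $A\in C^1(\R^3,\R^3)$.
\item[(V1)] $V\in C(\R^3,\R)$, $V\ge0$ and $\liminf_{|x|\to\infty}V(x)>0$.
\item[(V2)] $O^1,\dots,O^k$ are disjoint bounded open sets with
$0<m_i:=\inf_{O^i}V<\min_{\partial O^i}V$.
\item[(W)] $W\in C^1(\R^3\setminus\{0\})$ is positive, even and homogeneous of
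degree $-1$.
\end{description}
Put $O=\bigcup_iO^i$ and $\M^i=\{x\in O^i:V(x)=m_i\}$. Fix a number $\tm>0$ smaller
than every $m_i$ and than $\liminf_{|x|\to\infty}V$. The set $\{V<\tm\}$ is then
bounded and disjoint from $O$. Let $H_\e$ be the real Hilbert space obtained by
completing $C_0^\infty(\R^3,\C)$ in the norm
\[
\|u\|_\e^2=\int|D_\e u|^2+\widetilde V_\e|u|^2,\qquad
\widetilde V_\e=\max\{\tm,V_\e\}.
\]
By truncation and mollification, $H_\e$ consists of all $u\in H^1_{\rm loc}$ of
finite norm. Finally, fix any $\varphi\in C_0^\infty(\R^3,[0,1])$ equal to $1$ on $O$.

\begin{theorem}\label{main}
Assume \textbf{(A1)}, \textbf{(V1)}, \textbf{(V2)} and \textbf{(W)}. For every small
$\e>0$, equation \eqref{eq:main} has a solution $u_\e\in H_\e$ with the following
properties.
\begin{enumerate}
\item[(i)] $|u_\e|$ has local maximum points $x_\e^1,\dots,x_\e^k$ with
$\e x_\e^i\in O^i$ and $\dist(\e x^i_\e,\M^i)\to0$ as $\e\to0$.
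\item[(ii)] $|u_\e(x)|\le C_1\exp(-C_2\min_i|x-x_\e^i|)$, with $C_1,C_2>0$
independent of $\e$.
\item[(iii)] Every sequence $\e_n\to0$ has a subsequence for which there are
$x^i\in\M^i$, $w_i\in\R$ and positive least energy solutions $U_i\in H^1(\R^3,\R)$ of
$-\Delta U+m_iU=(W*U^2)U$ such that $\e_nx^i_{\e_n}\to x^i$ and the profiles
\[
\Theta_n^i(x)=U_i(x-x^i_{\e_n})\exp\big(\iu(w_i+A(x^i)\cdot(x-x^i_{\e_n}))\big)
\]
satisfy $\|u_{\e_n}-\varphi(\e_n\,\cdot)\sum_i\Theta^i_n\|_{\e_n}\to0$.
Whenever the profiles belong to $H_{\e_n}$, we also have
\begin{equation}\label{eq:expansion}
u_{\e_n}=\sum_{i=1}^k\Theta_n^i+K_n,\qquad\|K_n\|_{\e_n}\to0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{css} the expansion \eqref{eq:expansion} is written without the proviso
$\Theta_n^i\in H_{\e_n}$, but it presupposes it. We shall see that the proviso holds
for large $n$ exactly when
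\begin{equation}\label{eq:growth}
\int(|A|^2+V)e^{-b|x|}\,dx<\infty\quad\text{for some }b>0.
\end{equation}
If, say, $k=1$ and $V$ grows like $e^{|x|^2}$, then $u-\Theta^1_n\notin H_{\e_n}$ for
every $u\in H_{\e_n}$, and the factor $\varphi$ cannot be omitted.
\end{remark}

\subsection{A heuristic remark: the zeros of $V$}
This subsection is not used in the proof. Suppose that $V$ vanishes on a ball. After
dilation the ball has radius of order $1/\e$ and first Dirichlet eigenvalue of order
$\e^2$. The peaks, whose mass is of order one, create on it a potential
$W*|u|^2\ge c\e$. Hence $-\Delta+V_\e-W*|u|^2$ is not positive there, and the
comparison principle fails. The last subsection of the arXiv version of \cite{css}
uses the bound $W*|u|^2\le C\e^6$ near the zeros of $V$, which overlooks the
contribution of the peaks. The obstruction is real: for $A=0$ and $W=|x|^{-1}$, no
\emph{positive} solutions concentrate in $O$ if $V(x)=o(|x-a|^2)$ near some point $a$
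\cite[Theorem~4]{mvs}. We know of no earlier complete proof covering such potentials.

We get around this as follows. The zeros of $V$ create at most $C\e^{-3}$ unstable
directions. Reversing the sign of $u$ outside the wells is a symmetry up to an
exponentially small error. We can therefore add the unstable directions one at a
time and still make an exponentially small total error. At this precision the
quartic term forces the solution to be exponentially small outside the wells. If
$\inf V>0$, one can take $\tm\le\inf V$, and a single step suffices.

\medskip
\begin{center}\textbf{Plan of the paper.}\end{center}
Section 2 contains elementary facts about the convolution term and the limiting
equation. In Section 3 we introduce the cut-off, describe the almost critical points
of low energy, find a critical point and prove Theorem~\ref{main}.

\medskip
\begin{center}\textbf{Main notations.}\end{center}
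\begin{enumerate}
\item Integrals are over $\R^3$ unless stated otherwise, and $\|\cdot\|_2$ is the
$L^2$ norm.
\item $\Phi_u=W*|u|^2$, $\D(u,v)=\int\Phi_u|v|^2=\D(v,u)$ and $\D(u)=\D(u,u)$.
\item $c$ and $C$ are positive constants independent of $\e$. By \textbf{(W)},
$c/|x|\le W(x)\le C/|x|$.
\item $\e$ is always small. Limits and $o(1)$ refer to $\e\to0$, possibly along a
sequence, and the dependence on $\e$ is often not displayed.
\end{enumerate}

\section{Properties of the limiting problem}

\subsection{A bound for the Hartree potential}
We use Hardy's inequality $\int|f(y)|^2|x-y|^{-2}dy\le4\|\nabla f\|_2^2$ and the
diamagnetic inequality $|\nabla|u||\le|D_\e u|$, see \cite[Theorem 7.21]{ll}.

\begin{lemma}\label{lem:hardy}
Let $|u|\in H^1(\R^3)$. If $S$ is measurable and $\dist(x,S)\ge R$, then
\[
\Phi_u(x)\le C\|u\|_{L^2(\R^3\setminus S)}\|\nabla|u|\|_2+CR^{-1}\|u\|_2^2 .
\]
Moreover $\|\Phi_u\|_{L^\infty}\le C\|u\|_2\|\nabla|u|\|_2$ and
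$\D(u)\le C\|u\|_2^3\|\nabla|u|\|_2$.
\end{lemma}

\begin{proof}
On $S$ use $W(x-y)\le C/R$. Off $S$ use the Cauchy--Schwarz and Hardy inequalities.
For the last assertions take $S=\emptyset$.
\end{proof}

In particular $|W*(u\bar v)|\le(\Phi_u\Phi_v)^{1/2}\le C\|u\|_\e\|v\|_\e$. So $\D$ is a
continuous quartic form on $H_\e$, with bounds independent of $\e$.

\begin{lemma}\label{lem:weak}
If $u_n\rightharpoonup u$ in $H^1_{\rm loc}$ and $(|u_n|)$ is bounded in $H^1(\R^3)$,
then $\Phi_{u_n}u_n\to\Phi_uu$ in $L^2_{\rm loc}$.
\end{lemma}

\begin{proof}
By Rellich's theorem, $u_n\to u$ in $L^4_{\rm loc}$. Since $W\in L^2_{\rm loc}$, and
the region $|x-y|>R$ contributes at most $C/R$, we get $\Phi_{u_n}\to\Phi_u$
pointwise. The convergence is bounded by Lemma~\ref{lem:hardy}.
\end{proof}

\subsection{The least energy level}
For $a>0$ the limiting equation is
\begin{equation}\label{eq:limit}
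-\Delta f+af=\Phi_ff,\qquad f\in H^1(\R^3,\C),
\end{equation}
with energy $\frac12Q_a(f)-\frac14\D(f)$, where $Q_a(f)=\|\nabla f\|_2^2+a\|f\|_2^2$.
Define
\[
E_a=\inf_{f\ne0}\frac{Q_a(f)^2}{4\D(f)} .
\]
We do not need to know in advance that the infimum is attained.

\begin{lemma}\label{lem:limit}
\begin{enumerate}
\item[(i)] $E_a=a^{3/2}E_1>0$.
\item[(ii)] If $Q_a(f_n)\to4E_a$ and $\D(f_n)\to4E_a$, then $\|f_n\|_2^2\to3E_a/a$.
\item[(iii)] A solution $f\neq0$ of \eqref{eq:limit} has energy
$\frac14Q_a(f)\ge E_a$. If equality holds, then $f=e^{\iu w}U$, where $w\in\R$ and $U$
is a least energy solution with $U(x)\ge ce^{-(1+\sqrt a)|x|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $t=a\|f\|_2^2/Q_a(f)$ we have
\[
\frac{Q_a(f)^2}{4\D(f)}=\frac{a^{3/2}}{\sqrt{t^3(1-t)}}\cdot
\frac{\|f\|_2^3\|\nabla f\|_2}{4\D(f)} .
\]
The last factor is bounded away from zero by Lemma~\ref{lem:hardy}. It is invariant
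under dilations, which give $t$ any value in $(0,1)$. Since $t^3(1-t)$ is maximal
only at $t=3/4$, (i) and (ii) follow.

A solution satisfies $Q_a(f)=\D(f)$, so its energy is
$\frac14Q_a(f)=Q_a(f)^2/4\D(f)\ge E_a$. In case of equality both $f$ and $U=|f|$
minimize the quotient. Then $\|\nabla U\|_2=\|\nabla f\|_2$ and $Q_a(U)=\D(U)$, so the
Euler--Lagrange equation for $U$ is \eqref{eq:limit}. Thus $U$ is the convolution of
$e^{-\sqrt a|x|}/4\pi|x|$ with $\Phi_UU\ge0$, which gives continuity and the lower
bound. Finally, $|\nabla f|^2=|\nabla U|^2+U^2|\nabla(f/U)|^2$ shows that $f/U$ is
constant.
\end{proof}

\section{The cut-off argument}

\subsection{Notations and framework}
The weak solutions of \eqref{eq:main} in $H_\e$ are the critical points of
\[
\F(u)=\tfrac12\Q(u)-\tfrac14\D(u),\qquad\Q(u)=\int|D_\e u|^2+V_\e|u|^2 .
\]
This functional is smooth, and $\F'$ is Lipschitz on bounded sets, uniformly in $\e$.

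The sets $\M^i$ are nonempty and compact. Fix $\beta>0$ such that
$\dist(\M^i,\R^3\setminus O)>4\beta$ for all $i$. Put
$d(x)=\dist(\e x,\R^3\setminus O)$ and, for $1\le i\le k$,
\begin{gather*}
\Omega^0=\{d<\beta\},\qquad\Lambda=\{\beta\le d\le2\beta\},\qquad
\Omega^i=\{\e x\in O^i,\ d>2\beta\},\\
\B=\{0<d<3\beta\},\qquad\Sigma^i=\{\e x\in O^i,\ d\ge4\beta\},\qquad
\Sigma=\textstyle\bigcup_i\Sigma^i .
\end{gather*}
The layer $\Lambda$ separates $\R^3$ into the sets $\Omega^0,\dots,\Omega^k$, whose
mutual distances are at least $\beta/\e$. It lies in the barrier $\B$, on which
$V_\e\ge\tm$. Set
\[
\kappa=\tfrac12\sqrt{\tm},\qquad\psi(x)=e^{-\kappa\dist(x,\Lambda)},\qquad
\tau=e^{-\kappa\beta/(3\e)} .
\]
Then
\begin{equation}\label{eq:psi}
\psi=1\ \text{ on }\Lambda,\qquad|\nabla\psi|\le\kappa\psi,\qquad
\psi\le\tau^3\ \text{ outside }\B .
\end{equation}

Let $X=\{u\in H_\e:u=0\text{ a.e.\ on }\Lambda\}$. Each $u\in X$ is the orthogonal sum
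of its pieces $u_i=u\mathbf 1_{\Omega^i}\in H_\e$, $0\le i\le k$. With $q_i=\Q(u_i)$ and
$M_{ij}=\D(u_i,u_j)$, we have for $s_0,\dots,s_k\ge0$
\begin{gather}
\F\Big(\sum_i\sqrt{s_i}\,u_i\Big)=\frac12\sum_iq_is_i-\frac14\sum_{i,j}M_{ij}s_is_j,
\label{eq:poly}\\
0\le M_{ij}\le C\e\|u_i\|_2^2\|u_j\|_2^2\qquad(i\ne j).\label{eq:off}
\end{gather}
Define $G:X\to\R^k$ by $G_i(u)=q_i-\sum_{j=1}^kM_{ij}$, and let
\[
\N=\{u\in X:u_0=0,\ u_i\ne0\text{ for all }i\ge1,\ G(u)=0\},\qquad
\ell_\e=\inf_{\N}\F .
\]
On $\N$ we have $\F=\frac14\sum_iq_i$.

There is a simple way to project onto $\N$. Suppose that $u\in X$ stays bounded as
$\e\to0$, and that
\begin{equation}\label{eq:proj}
q_i\ge c,\qquad q_i-M_{ii}\to0\qquad(1\le i\le k).
\end{equation}
By \eqref{eq:off}, the matrix $(M_{ij})_{i,j\ge1}$ is then uniformly positive definite,
and the linear system $\sum_{j\ge1}M_{ij}s_j=q_i$ has a solution $s_j=1+o(1)$. We put
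$\pi u=\sum_{i\ge1}\sqrt{s_i}\,u_i$, which belongs to $\N$.

Finally, let $E=\sum_iE_{m_i}$ and $\rho_i=(3E_{m_i}/m_i)^{1/2}$. We locate a function
$u\in H_\e$ by its masses alone, through
\[
\theta(u)=\max\Big\{\|u\|_{L^2(\R^3\setminus\Sigma)},\
\max_{1\le i\le k}\big|\|u\|_{L^2(\Sigma^i)}-\rho_i\big|\Big\}.
\]
Note that $|\theta(u)-\theta(v)|\le\|u-v\|_2\le C\|u-v\|_\e$.

\subsection{Energy estimates and Palais--Smale sequences}

\begin{lemma}\label{lem:level}
We have $\ell_\e\to E$. If $v\in\N$ and $\F(v)\le E+o(1)$, then $\theta(v)\to0$, and
both $q_i$ and $M_{ii}$ tend to $4E_{m_i}$ for $1\le i\le k$.
\end{lemma}

\begin{proof}
Given $\alpha>0$, choose $p_i\in\M^i$ and $f_i\in C_0^\infty\setminus\{0\}$ with
$Q_{m_i}(f_i)=\D(f_i)\le4E_{m_i}+\alpha$. The function
$u=\sum_ie^{\iu A(p_i)\cdot x}f_i(x-p_i/\e)$ lies in $X$ and has
$q_i\to Q_{m_i}(f_i)=M_{ii}$. Hence $\ell_\e\le\F(\pi u)\le E+k\alpha+o(1)$, and
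$\limsup\ell_\e\le E$.

Now let $v$ be as in the statement, so that $\sum_iq_i\le4E+o(1)$. Since
$m_i\|v_i\|_2^2\le q_i$, the identity $G(v)=0$ and \eqref{eq:off} give
$M_{ii}\ge(1-C\e)q_i$. By the diamagnetic inequality,
\[
q_i^2\ge Q_{m_i}(|v_i|)^2\ge4E_{m_i}M_{ii}\ge4E_{m_i}(1-C\e)q_i .
\]
Thus $q_i\ge4E_{m_i}(1-C\e)$ for every $i$. The bound on the sum forces $q_i$,
$Q_{m_i}(|v_i|)$ and $M_{ii}$ to tend to $4E_{m_i}$. Applied to almost minimizers, this
proves $\ell_\e\to E$.

Lemma~\ref{lem:limit}(ii) gives $\|v_i\|_2\to\rho_i$. Moreover
$\int(V_\e-m_i)|v_i|^2\le q_i-Q_{m_i}(|v_i|)\to0$, while $V_\e-m_i\ge c$ on
$\Omega^i\setminus\Sigma^i$. Hence $\theta(v)\to0$.
\end{proof}

For $0<\delta<\frac13\min_i\rho_i$, we shall look for a critical point in
\[
Y=\{u\in H_\e:\theta(u)\le2\delta,\ \F(u)\le\ell_\e+\tau\}.
\]
On $Y$ we have $\|u\|_2\le C$, so $\frac12\Q(u)\le E+1+C\Q(u)^{1/2}$ by
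Lemma~\ref{lem:hardy}. Therefore $\|u\|_\e\le C$ and $\Phi_u\le C$, with $C$
independent of $\delta$. The same lemma with $S=\Sigma$ gives $\Phi_u\le C\delta+C\e$
on $\{d<3\beta\}$. We fix $\delta$ once and for all, so small that
\begin{equation}\label{eq:small}
\Phi_u\le\tm/4\quad\text{on }\B\cup\Omega^0,\qquad\text{for all }u\in Y .
\end{equation}

The next lemma is the heart of the proof. Observe that $(1-\psi)u\in X$ for every
$u\in H_\e$.

\begin{lemma}\label{lem:cut}
For $u\in Y$ and $0\le t\le1$,
\[
\F((1-t\psi)u)\le\F(u)+C\tau^3,\qquad\theta((1-t\psi)u)\le\theta(u)+C\tau^3 .
\]
\end{lemma}

\begin{proof}
Let $\zeta=1-t\psi$, so that $0\le\zeta\le1$ and $|\nabla\zeta|\le\kappa(1-\zeta)$.
By convexity,
\[
|D_\e(\zeta u)|^2\le\big(\zeta|D_\e u|+(1-\zeta)\kappa|u|\big)^2
\le|D_\e u|^2+(1-\zeta^2)\kappa^2|u|^2 .
\]
From $1-\zeta(x)^2\zeta(y)^2\le(1-\zeta(x)^2)+(1-\zeta(y)^2)$ we get
$\D(u)-\D(\zeta u)\le2\int(1-\zeta^2)\Phi_u|u|^2$. Hence
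\[
\F(\zeta u)-\F(u)\le\frac12\int(1-\zeta^2)(\kappa^2+\Phi_u-V_\e)|u|^2 .
\]
On $\B$ the integrand is nonpositive by \eqref{eq:small}. Outside $\B$ we have
$1-\zeta^2\le2\tau^3$. This proves the first inequality. The second holds because
$|\zeta u|\le|u|$ and $\psi\le\tau^3$ on $\Sigma$.
\end{proof}

We also need Agmon's estimate in the following form.

\begin{lemma}\label{lem:agmon}
Let $u\in Y$, and let $g>0$ be a bounded Lipschitz function with
$|\nabla g|\le\kappa g$. If $V_\e\ge\tm$ and $\Phi_u\le\tm/4$ outside a measurable set
$S$, then
\[
\tfrac12\|gu\|_\e^2\le\F'(u)[g^2u]+C\int_Sg^2|u|^2 .
\]
\end{lemma}

\begin{proof}
The product rule gives
\[
\|gu\|_\e^2=\F'(u)[g^2u]
+\int\big(|\nabla g|^2+g^2(\Phi_u+\widetilde V_\e-V_\e)\big)|u|^2 .
\]
The last integrand is at most $Cg^2|u|^2$ on $S$, and at most $\frac12\tm g^2|u|^2$
elsewhere.
\end{proof}

\begin{proposition}\label{prop:almost}
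Let $u\in Y$ satisfy $\|\F'(u)\|\le\tau$, and put $v=(1-\psi)u$. Then
\begin{equation}\label{eq:tail}
\Big\|u-\sum_{i=1}^kv_i\Big\|_\e\le C(\tau/\e)^{1/4}.
\end{equation}
Moreover $\theta(u)\to0$, and $q_i(v)$ and $M_{ii}(v)$ tend to $4E_{m_i}$ for
$1\le i\le k$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:agmon} with $g=\psi$ and $S=\R^3\setminus\B$ gives
$\|\psi u\|_\e^2\le C\tau\|\psi u\|_\e+C\tau^6$. So $\|u-v\|_\e\le C\tau$. It follows
that $\F(v)\le\ell_\e+C\tau$ and
\begin{equation}\label{eq:neh}
\F'(v)[v_i]=q_i-\sum_{j=0}^kM_{ij}=O(\tau)\qquad(0\le i\le k),
\end{equation}
where $q_i$ and $M_{ij}$ refer to $v$. For $i\ge1$ we have
$q_i\ge m_i\|v\|^2_{L^2(\Sigma^i)}\ge c$. By \eqref{eq:off} and \eqref{eq:neh},
condition \eqref{eq:proj} holds, and $\pi v=\sum_{i\ge1}\sqrt{s_i}\,v_i$ is defined.
Put $\xi_0=-1$ and $\xi'=(\xi_1,\dots,\xi_k)$ with $\xi_i=s_i-1=o(1)$. Expanding
\eqref{eq:poly} at $(1,\dots,1)$ and using \eqref{eq:neh}, we find
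\begin{equation}\label{eq:expand}
\ell_\e\le\F(\pi v)\le\ell_\e+C\tau-\frac14\sum_{i,j=0}^kM_{ij}\xi_i\xi_j .
\end{equation}

The last sum controls $I=\int|v_0|^2(1+\e|x|)^{-1}dx$. Indeed,
$\e|x-y|\le(1+\e|x|)(1+\e|y|)$ gives $M_{00}\ge c\e I^2$. If $x\in\Omega^0$ and
$y\in\Omega^i$ with $i\ge1$, then $\e|x-y|\ge c(1+\e|x|)$, whence $M_{0i}\le C\e I$.
Therefore
\[
\sum_{i,j=0}^kM_{ij}\xi_i\xi_j\ge c\e I^2-C\e I|\xi'|+c|\xi'|^2\ge(c\e-C\e^2)I^2 .
\]
With \eqref{eq:expand}, this yields $I^2\le C\tau/\e$ and $\F(\pi v)\le\ell_\e+C\tau$.

Since $\{V<\tm\}$ is bounded, $\widetilde V_\e-V_\e\le C(1+\e|x|)^{-1}$. Using
\eqref{eq:neh}, \eqref{eq:small} and $\Phi_v\le\Phi_u$, we obtain
\[
\|v_0\|_\e^2=\F'(v)[v_0]+\int(\Phi_v+\widetilde V_\e-V_\e)|v_0|^2
\le C\tau+\tfrac14\|v_0\|_\e^2+CI .
\]
This proves \eqref{eq:tail}. In particular $\|u-\pi v\|_\e\to0$, and the remaining
assertions follow from Lemma~\ref{lem:level} applied to $\pi v$.
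\end{proof}

As a consequence, for all small $\e$,
\begin{equation}\label{eq:annulus}
\|\F'(u)\|>\tau\quad\text{whenever }u\in Y\text{ and }\theta(u)\ge\delta .
\end{equation}

\begin{lemma}\label{lem:ps}
Fix $\e$. If $\inf_Y\|\F'\|=0$, then $\F$ has a critical point in $Y$.
\end{lemma}

\begin{proof}
Take a sequence $(u^{(n)})\subset Y$ with $\F'(u^{(n)})\to0$ and
$u^{(n)}\rightharpoonup u$. By Lemma~\ref{lem:weak}, $\F'(u)=0$. Rellich's theorem on
$\Sigma$ and weak lower semicontinuity outside $\Sigma$ give $\theta(u)\le2\delta$.
Finally,
\[
\F(u)=\tfrac14\Q(u)\le\liminf_n\tfrac14\Q(u^{(n)})=\liminf_n\F(u^{(n)})\le\ell_\e+\tau.
\qedhere
\]
\end{proof}

\subsection{Critical points of the functional}
We first bound the number of unstable directions outside the wells.

\begin{lemma}\label{lem:codim}
There are an integer $N\le C\e^{-3}$ and a continuous real-linear map
$\Pi:H_\e\to\R^N$ such that $\F(u)\ge\ell_\e$ for all $u\in X\cap Y$ with $G(u)=0$ and
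$\Pi u_0=0$.
\end{lemma}

\begin{proof}
Take a grid of cubes of side $\mu\le1$. The cubes meeting $\{V_\e<\tm\}$ lie in a
ball of radius $C/\e$, on which $|A_\e|\le a$ for some $a$ independent of $\e$ and
$\mu$. Fix $\mu$ with $\mu(a+\sqrt{\tm})\le1$. Let $\Pi w$ list the real and imaginary
parts of the means of $w$ over these cubes.

If $\Pi w=0$, Poincar\'e's inequality gives
$\|w\|\le\mu\|\nabla w\|\le\mu\|D_\e w\|+\mu a\|w\|$ for the $L^2$ norms on each such
cube, and so $\tm\|w\|^2\le\|D_\e w\|^2$. Outside these cubes $V_\e\ge\tm$. Hence
$\Q(w)\ge\tm\|w\|_2^2$.

For $u$ as in the statement we have $u-u_0\in\N$. By \eqref{eq:poly} and
\eqref{eq:small},
\[
\F(u)-\F(u-u_0)\ge\frac12\Big(\Q(u_0)-\int\Phi_u|u_0|^2\Big)\ge0 .\qedhere
\]
\end{proof}

The following version of Borsuk's theorem is a known fact of equivariant degree
theory, see \cite{iv}. We include the usual counting proof. For $N=0$ the lemma is
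just the homotopy invariance of the degree.

\begin{lemma}\label{lem:borsuk}
Let $T\subset\R^k$ be a closed cube and $P=T\times[-1,1]^{N+1}$. Let
$f=(f_1,f_2):P\to\R^k\times\R^N$ be continuous, with $f_1(s,z)$ even and $f_2(s,z)$
odd in $z$. Suppose that $f_1(\cdot,0)$ is smooth and has exactly one zero $s^*$,
which is interior and nondegenerate. Then $f$ vanishes somewhere on $\partial P$.
\end{lemma}

\begin{proof}
Suppose not, and regard $f$ as a map into $\R^k\times\R^{N+1}$ with last component
zero. Its Brouwer degree at $0$ vanishes, since its range omits points arbitrarily
close to $0$.

Approximate $f$ by a polynomial, symmetrize, and add a function of $s$ alone. This
gives a smooth $g=(g_1,g_2)$, uniformly close to $f$, with the same parities and with
$g(s,0)=f(s,0)$. For $p\in\R^k$ and a square matrix $\Xi$ put
\[
\tilde g(s,z)=g(s,z)+(|z|^2p,\ \Xi z).
\]
When $z\neq0$, the affine map $(p,\Xi)\mapsto\tilde g(s,z)$ is onto. By the
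parametric form of Sard's theorem \cite[Chapter~2, \S3]{gp}, for almost every
$(p,\Xi)$ all interior zeros of $\tilde g$ with $z\ne0$ are nondegenerate. The only
zero with $z=0$ is $(s^*,0)$. By parity the Jacobian there is block diagonal, with
blocks $\partial_sf_1$ and $\partial_zg_2+\Xi$, so it is invertible for almost every
$\Xi$.

For a small generic $(p,\Xi)$, the map $\tilde g$ thus has degree zero and only
nondegenerate zeros, so their number is even. But the zeros other than $(s^*,0)$ come
in pairs $(s,\pm z)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:exist}
For every small $\e$, the functional $\F$ has a critical point in $Y$.
\end{proposition}

\begin{proof}
Choose $v\in\N$ with $\F(v)\le\ell_\e+\tau^3$, and let
$\gamma(s)=\sum_{i=1}^k\sqrt{s_i}\,v_i$ for $s\in T=[1-\nu,1+\nu]^k$. By
Lemma~\ref{lem:level} we can fix $\nu\in(0,\frac12)$, independent of $\e$, such that
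$\theta(\gamma(s))\le\delta$ on $T$. The matrix $(M_{ij})_{i,j\ge1}$ of $v$ is
uniformly positive definite, and \eqref{eq:poly} gives
\begin{equation}\label{eq:gamma}
\F(\gamma(s))\le\ell_\e+\tau^3-c\sum_i(s_i-1)^2,\qquad
G_i(\gamma(s))=-s_i\sum_jM_{ij}(s_j-1).
\end{equation}
So $G\circ\gamma$ vanishes in $T$ only at $(1,\dots,1)$, and this zero is nondegenerate.

Suppose that $Y$ contains no critical point. Then $\inf_Y\|\F'\|>0$ by
Lemma~\ref{lem:ps}. For $u\in Y$ with $\theta(u)\le\frac32\delta$, let $\eta_t(u)$ solve
\[
\dot\eta=-\nabla\F(\eta)/\|\nabla\F(\eta)\|_\e^2,\qquad\eta_0=u .
\]
While the orbit is in $Y$ its speed is bounded. By \eqref{eq:annulus}, the speed is at
most $1/\tau$ whenever $\theta\ge\delta$. Hence the orbit exists and stays in $Y$ for
$0\le t\le\tau^2$, depends continuously on $(t,u)$, and satisfies
\begin{equation}\label{eq:flow}
\F(\eta_t(u))=\F(u)-t,\qquad\theta(\eta_t(u))\le\max\{\theta(u),\delta\}+C\tau<2\delta .
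\end{equation}

The involution $\sigma u=u-2u_0$ of $X$ preserves $\F$, $\theta$ and $G$. Let $L\ge1$
exceed the sum of the constants in Lemma~\ref{lem:cut} and \eqref{eq:flow}. Since
$N\le C\e^{-3}$ and $\tau$ is exponentially small, we may assume
\begin{equation}\label{eq:count}
L(N+2)\tau<\min\{1,\delta/2\}.
\end{equation}
For $0\le j\le N+1$ put $P_j=T\times[-1,1]^j$. We construct continuous maps
$h_j:P_j\to X$ such that
\begin{enumerate}
\item[(a)] $h_j(s,0)=\gamma(s)$ and $h_j(s,-z)=\sigma h_j(s,z)$;
\item[(b)] $\theta(h_j)\le\delta+Lj\tau$ and $\F(h_j)\le\ell_\e+L(j+1)\tau^3$ on $P_j$;
\item[(c)] $\F(h_j)\le\ell_\e+L(j+1)\tau^3-\tau^2$ on $\partial P_j$.
\end{enumerate}
By \eqref{eq:count}, such a map takes values in $Y\cap\{\theta\le\frac32\delta\}$, and
$\F(h_j)<\ell_\e$ on $\partial P_j$.

By \eqref{eq:gamma} we can take $h_0=\gamma$. Given $h_j$ with $j\le N$, define
\[
h_{j+1}(s,z,t)=
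\begin{cases}
(1-2t\psi)\,h_j(s,z)&\text{if }0\le t\le\frac12,\\
(1-\psi)\,\eta_{(2t-1)\tau^2}(h_j(s,z))&\text{if }\frac12\le t\le1,\\
\sigma h_{j+1}(s,-z,-t)&\text{if }-1\le t<0.
\end{cases}
\]
This map takes values in $X$. It is continuous across $t=0$ because $h_j$ satisfies
(a), and it satisfies (a) itself. Properties (b) and (c) follow from
Lemma~\ref{lem:cut} and \eqref{eq:flow}. For (c), note that a point of
$\partial P_{j+1}$ has either $(s,z)\in\partial P_j$ or $t=\pm1$, and in the second
case the flow has lowered the energy by $\tau^2$.

Now let $h=h_{N+1}$, and apply Lemma~\ref{lem:borsuk} to
$f=\big(G(h),\Pi(h\mathbf 1_{\Omega^0})\big)$. At a zero of $f$ on $\partial P_{N+1}$,
Lemma~\ref{lem:codim} gives $\F(h)\ge\ell_\e$, whereas $\F(h)<\ell_\e$ by (c). This
contradiction completes the proof.
\end{proof}

\subsection{Proof of the main result}
Let $u=u_\e\in Y$ be a critical point of $\F$, and put $v=(1-\psi)u$.
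Proposition~\ref{prop:almost} applies to $u$. By \eqref{eq:main} and \textbf{(A1)},
$u\in H^2_{\rm loc}$, so $u$ is continuous. Kato's inequality
$\Delta|u|\ge-\Re\big(\frac{\bar u}{|u|}D_\e^2u\big)$, see \cite{kato}, gives
$-\Delta|u|\le\Phi_u|u|\le C|u|$. The local bound for subsolutions
\cite[Theorem 8.17]{gt} then yields
\begin{equation}\label{eq:mean}
|u(x)|\le C\|u\|_{L^2(B(x,1))}\qquad\text{for all }x\in\R^3 .
\end{equation}

\smallskip\noindent\emph{Step 1: the peaks.}
Let $x^i_\e$ maximize $|u|$ on $\overline{\Omega^i}$. Splitting the convolution at
$|x-y|=R$, we get
\[
M_{ii}(v)\le C\|\Phi_{v_i}\|_{L^\infty}\le CR^2|u(x^i_\e)|^2+C/R .
\]
As $M_{ii}(v)\to4E_{m_i}$, a large fixed $R$ shows that $|u(x_\e^i)|\ge c$.

Let $\e=\e_n\to0$. Since $A$ is bounded on $O$, the functions $f_n=v_i(\cdot+x_\e^i)$
are bounded in $H^1(\R^3)$. Along a subsequence, $\e x^i_\e\to x^i\in O^i$ and
$f_n\rightharpoonup f$. The other pieces $v_j$, $j\ge1$, vanish within distance
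$\beta/\e$ of $x^i_\e$. So \eqref{eq:tail} gives $u(\cdot+x^i_\e)\rightharpoonup f$ in
$H^1_{\rm loc}$, and $f\ne0$ by \eqref{eq:mean}. The potentials
$\hat A_n=A_\e(\cdot+x_\e^i)$ and $\hat V_n=V_\e(\cdot+x_\e^i)$ converge locally
uniformly to $A(x^i)$ and $a:=V(x^i)\ge m_i$. By Lemma~\ref{lem:weak},
$\tilde f=e^{-\iu A(x^i)\cdot x}f$ solves \eqref{eq:limit}. Furthermore,
\begin{equation}\label{eq:pair}
\Big(\big(\tfrac1\iu\nabla-\hat A_n\big)f_n,\ \hat V_n^{1/2}f_n\Big)\rightharpoonup
\Big(\big(\tfrac1\iu\nabla-A(x^i)\big)f,\ a^{1/2}f\Big)\quad\text{in }L^2(\R^3).
\end{equation}
The squared norms of the two sides are $q_i(v)$ and $Q_a(\tilde f)$. By
Lemma~\ref{lem:limit},
\[
4E_{m_i}\le4E_a\le Q_a(\tilde f)\le\lim q_i(v)=4E_{m_i}.
\]
Thus equality holds throughout. This means that $x^i\in\M^i$, that
$\tilde f=e^{\iu w_i}U_i$ with $U_i$ a positive least energy solution, and that the
convergence in \eqref{eq:pair} is strong. On the support of $f_n$ we have
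$\hat V_n\ge m_i$ and $|\hat A_n|\le C$. Hence $f_n\to f$ and $\hat A_nf_n\to A(x^i)f$
in $L^2$, and so $f_n\to f$ in $H^1$. In other words,
\begin{equation}\label{eq:strong}
\|v_i-\Theta^i_n\|_{H^1(\R^3)}\to0 .
\end{equation}
The sequence $(\e_n)$ was arbitrary, so $\dist(\e x^i_\e,\M^i)\to0$. In particular
$x_\e^i$ lies in the open set $\Omega^i$ and is a local maximum point of $|u|$. This
proves (i).

\smallskip\noindent\emph{Step 2: the decay.}
Put $r(x)=\min_i|x-x_\e^i|$. By \eqref{eq:tail} and \eqref{eq:strong},
$\|u\|_{L^2(\{r>R/2\})}\to0$ as $\e\to0$ and $R\to\infty$ jointly.
Lemma~\ref{lem:hardy} therefore provides a fixed $R$ such that $\Phi_u\le\tm/4$ on
$\{r>R\}$ for all small $\e$.

On the set $\{V_\e<\tm\}\subset\Omega^0$ we have $r\le C_0/\e$, and by \eqref{eq:tail}
the $L^2$ norm of $u$ there is at most $C\e^{-1/4}e^{-\kappa\beta/(12\e)}$. Fix
$\lambda\in(0,\kappa]$ with $\lambda C_0<\kappa\beta/12$. Then
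\[
\int_Se^{2\lambda r}|u|^2\le C,\qquad\text{where }S=\{r\le R\}\cup\{V_\e<\tm\}.
\]
Apply Lemma~\ref{lem:agmon} with $g=e^{\lambda\min\{r,j\}}$ and let $j\to\infty$. We
obtain $\|e^{\lambda r}u\|_2\le C$, and \eqref{eq:mean} gives $|u|\le Ce^{-\lambda r}$.
This proves (ii). Passing to the limit, we also get $U_i(x)\le Ce^{-\lambda|x|}$.

\smallskip\noindent\emph{Step 3: the remainder.}
Let $\e=\e_n$ as in Step 1 and $\varphi_\e=\varphi(\e\,\cdot)$. Since
$\varphi_\e v_i=v_i$, and $A$ and $V$ are bounded on the support of $\varphi$,
\[
\|v_i-\varphi_\e\Theta^i_n\|_\e\le C\|v_i-\Theta_n^i\|_{H^1}\to0 .
\]
Together with \eqref{eq:tail}, this proves the first assertion of (iii). Next,
\[
|D_\e\Theta_n^i|^2=|\nabla U_i(\cdot-x_\e^i)|^2+|A_\e-A(x^i)|^2\,U_i(\cdot-x_\e^i)^2 .
\]
So if a profile belongs to $H_\e$, the lower bound in Lemma~\ref{lem:limit}(iii) gives
\eqref{eq:growth}. Conversely, assume \eqref{eq:growth}. For $y=\e x\notin O$ we have
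$|x-x_\e^i|\ge c(1+|y|)/\e$, and therefore
\[
\|(1-\varphi_\e)\Theta^i_n\|_\e^2\le C\int_{|x|\ge c/\e}\big(|\nabla U_i|^2+U_i^2\big)\,dx
+\frac{C}{\e^3}\int(|A|^2+V)\,e^{-2\lambda c(1+|y|)/\e}\,dy\longrightarrow0 .
\]
Hence $\Theta_n^i\in H_{\e_n}$ for large $n$, and \eqref{eq:expansion} holds. The proof
of Theorem~\ref{main} is complete. \qed

\end{document}
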